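\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{conventions}[equation]{Conventions}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ovk}{\overline K}
\newcommand{\so}{\mathcal O}
\newcommand{\sx}{\mathcal X}
\newcommand{\sy}{\mathcal Y}
\newcommand{\sz}{\mathcal Z}
\newcommand{\sd}{\mathcal D}
\newcommand{\sff}{\mathcal F}
\newcommand{\sv}{\mathcal V}
\newcommand{\stt}{\mathcal T}
\newcommand{\sss}{\mathcal S}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eet}{\text{\rm\'et}}
\newcommand{\dr}{\mathrm{dR}}
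\newcommand{\crr}{\mathrm{cr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Bdr}{\mathbf B_{\dr}}
\newcommand{\Acr}{\mathbf A_{\crr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{On uniqueness of integral $p$-adic period morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an integral $p$-adic period isomorphism for projective semistable schemes, with coefficients $\Z_p$ or $\Z/p^n$, is unique up to a constant. This holds for every prime $p$, on the cohomology groups of one fixed degree, with or without horizontal divisors and compact supports. For rational period morphisms, it follows that a bound on denominators can replace all the compatibilities required in Nizio{\l}'s uniqueness criterion. For proper schemes the bound cannot be dropped: there are uncountably many natural period isomorphisms that respect the Galois action, Frobenius, monodromy, filtrations, products and cycle classes.
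\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A $p$-adic period morphism relates the \'etale cohomology of a variety over a $p$-adic field to a cohomology built from differential forms. Such morphisms have been constructed by syntomic methods \cite{FM,Ts,CN}, by almost \'etale methods \cite{Fa,BMS,CK}, by $K$-theory \cite{N2}, and by $h$-descent \cite{Be}.

Nizio{\l} \cite{N3,N4} found two criteria for their equality. The first \cite[Th.~1.1]{N4} asks for compatibility with the Galois action, Frobenius, filtrations, and the Chern classes of higher $p$-adic $K$-theory. The second, which underlies \cite[Th.~1.2]{N4}, asks for natural morphisms of complexes modulo $p^n$, defined for all semistable schemes with horizontal divisors. We prove that an integral structure on the cohomology groups is already enough, and that horizontal divisors are not needed.

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. The letter $L$ denotes a variable finite extension of $K$ in $\ovk$. A \emph{semistable pair} $\sx=(\sx,\sd)$ is a projective strictly semistable pair over some $\so_L$, with horizontal divisor $\sd$ and geometrically connected generic fiber. We write $X,D$ for the geometric generic fibers and set $U=X\setminus D$. We use three categories, whose morphisms are $\so_{\ovk}$-morphisms $f:\sx'_{\so_{\ovk}}\to\sx_{\so_{\ovk}}$:
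\begin{itemize}
\item $\sss$: the pairs with $\sd=\emptyset$, with the cohomology $H^i(X)$;
\item $\sss_o$: all pairs and the maps with $f(U')\subset U$, with the cohomology $H^i(U)$;
\item $\sss_c$: all pairs and the maps with $f(D')\subset D$, with the cohomology $H^i(X,D)=H^i_c(U)$.
\end{itemize}
Fix one of them, call it $\mathcal C$, and fix a degree $i\geq1$. We write $H^i_{\eet}(\sx,\Lambda)$ and $H^i_{\dr}(\sx)$ for the corresponding \'etale and de Rham cohomology.

\begin{theorem}\label{int}
Let $\Lambda$ be $\Z_p$ or $\Z/p^n$, and let $A$ be a flat, $p$-adically separated $\Lambda$-algebra. Let $\mathcal H$ be a contravariant functor from $\mathcal C$ to $A$-modules with a natural $A$-linear isomorphism
$$\beta_0:\mathcal H(\sx)\xrightarrow{\sim}H^i_{\eet}(\sx,\Lambda)\otimes_\Lambda A .$$
Then every natural $A$-linear morphism $\mathcal H(\sx)\to H^i_{\eet}(\sx,\Lambda)\otimes_\Lambda A$ equals $\lambda\beta_0$ for a constant $\lambda\in A$.
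\end{theorem}

Torsion is included, and there is no restriction on $p$ or $i$. For $\mathcal C=\sss$, the theorem applies to the \'etale comparison isomorphism for $\mathbf A_{\inf}$-cohomology \cite{BMS,CK} and to its versions modulo $p^n$. Here $A$ is $W(C^\flat)$ or $W_n(C^\flat)$, where $C$ is the completion of $\ovk$. It also applies to the Fontaine--Messing isomorphism modulo $p^n$ in weight $r$, for $i\leq r\leq p-2$.

The second theorem concerns natural $\Bdr$-linear morphisms
\begin{equation}\label{beta}
\beta:H^i_{\dr}(\sx)\otimes_{\ovk}\Bdr\to H^i_{\eet}(\sx,\Q_p)\otimes_{\Q_p}\Bdr,\qquad \sx\in\mathcal C.
\end{equation}
A period morphism over $\mathbf B_{\mathrm{st}}$ is determined by the morphism \eqref{beta} that it induces. Let $\beta^{\mathrm B}$ be Beilinson's isomorphism. It agrees with those of Tsuji and Faltings by \cite{N4}.

Let $H^i_{\crr}(\sx)$ be the integral absolute log-crystalline cohomology of $\sx_{\so_{\ovk}}$, taken with compact support if $\mathcal C=\sss_c$. It maps to the source of \eqref{beta}. The \emph{periods} of $\beta$ are the elements $z(\beta(\omega))\in\Bdr$, where $\sx$ has relative dimension $i$, $\omega\in H^i_{\crr}(\sx)$, and $z\in\Hom(H^i_{\eet}(\sx,\Z_p),\Z_p)$. We call $\beta$ \emph{bounded} if the $\Z_p$-span of its periods contains no $\Q_p$-line. This holds, for example, if all periods lie in $c\Acr$ for some $c\in\Bdr$.

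\begin{theorem}\label{rat}
\begin{enumerate}
\item A natural morphism \eqref{beta} is bounded if and only if $\beta=\lambda\beta^{\mathrm B}$ for a constant $\lambda\in\Bdr$.
\item On $\sss$ there are uncountably many natural period isomorphisms, defined in all degrees, that are not a multiple of $\beta^{\mathrm B}$ in any degree $i\geq1$. They are defined over $\mathbf B_{\mathrm{st}}$ and respect the Galois action, Frobenius, monodromy, filtrations, products, traces and cycle classes. They can be chosen to agree with $\beta^{\mathrm B}$ on any given countable set of objects.
\end{enumerate}
\end{theorem}

So a bounded morphism that takes the standard value on one nonzero class automatically has all the compatibilities in \cite[Th.~1.1]{N4}. By (2), uniqueness for proper schemes does not follow from functoriality and the usual rational compatibilities.

\begin{remark}
The $h$-topology criterion does not apply to constructions without horizontal divisors \cite[Rem.~1.3]{N4}. For this reason Gilles \cite{Gi} compared the morphism of \cite{CK} with that of Fontaine--Messing by a direct computation. Bhatt and Scholze \cite[Sec.~18]{BS} have a uniqueness criterion for comparisons of prismatic complexes, viewed as monoidal functors on smooth affine formal schemes. These results use local complexes, whereas here only the cohomology groups of projective objects are given.
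\end{remark}

\begin{remark}
We use naturality for semistable schemes over all finite extensions of $K$. We prove nothing about morphisms defined only in good reduction or only over one field. Theorem \ref{rat} applies to a purely rational construction only once its denominators have been bounded.
\end{remark}

\subsection{Proof of Theorem \ref{int}}
An endomorphism of a $\Q_p$-vector space that preserves all lattices is a scalar. In degree one, all lattices arise from isogenies. Our geometric input is an analog of this fact in every degree. Its simplest form is the following.

\begin{theorem}\label{lattice}
Let $X$ be a smooth connected projective variety over $\ovk$. Every open subgroup of $H_i(X,\Z_p)$ is the image of $H_i(Z,\Z_p)$ under a morphism $Z\to X$, where $Z$ is the geometric generic fiber of an object of $\sss$ of relative dimension $i$.
\end{theorem}

There are two steps. In Section \ref{kill} we kill a given class modulo $p^n$ while keeping all the cycles on which it vanishes. This is easy for a finite CW complex. We make the complex algebraic through its ring of continuous functions, smooth by a theorem of Gabber, and projective by Kummer covers that split over the complex.

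In Section \ref{models} we obtain semistable reduction without losing $p$-integral cycles. An alteration of degree divisible by $p$ may lose some. We therefore divide a Galois alteration by a Sylow $p$-subgroup, after replacing it by a projective bundle whose quotient is log-smooth outside a locus of large codimension. We then take hyperplane sections.

\subsection{Proof of Theorem \ref{rat}}
The Fontaine--Messing morphism is an isomorphism up to a universal power of $p$. So if $\beta$ is bounded, then $\beta(\beta^{\mathrm B})^{-1}$ has bounded matrix coefficients on all \'etale lattices, and the previous argument applies. The examples in (2) come from central elements of Andr\'e's motivic Galois group.

\begin{conventions}
Any finite set of varieties and maps over $\ovk$ descends to a subfield isomorphic to $\C$. We use this to apply topological arguments to \'etale cohomology. Stabilizers are always those of geometric points.
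\end{conventions}

\section{Preliminaries}
This section contains the facts on homology, log-schemes and quotients that we use.

\subsection{Pairs}
A \emph{pair} $(V,B)$ consists of a smooth connected quasi-projective $\ovk$-variety $V$ and a closed subset $B\subsetneq V$. A morphism of pairs is a map $V'\to V$ that sends $B'$ into $B$. For $\Lambda=\Z_p$ or $\Z/p^n$, set
$$H_i(V,B;\Lambda)=H^{-i}\mathrm{RHom}(\mathrm R\Gamma_{\eet}(V,B;\Z_p),\Lambda).$$
Over $\C$ this is singular homology. With coefficients $\Z/p^n$, the groups $H^i$ and $H_i$ are dual.

\begin{lemma}\label{onto}
Let $X$ be smooth, connected and projective, let $D\subset X$ be a possibly empty divisor, and let $(V,B)$ be $(X\setminus D,\emptyset)$ or $(X,D)$. Let $X'$ be smooth, connected and projective, and let $f:X'\to X$ be
\begin{enumerate}
\item surjective and generically finite, of degree prime to $p$; or
\item the projectivization of a vector bundle; or
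\item the inclusion of a general hyperplane section, where $\dim X>i$.
\end{enumerate}
Then $H_i(f^{-1}V,f^{-1}B;\Lambda)\to H_i(V,B;\Lambda)$ is surjective.
\end{lemma}
\begin{proof}
In cases (1) and (2) the map $\Z_p\to\mathrm Rf_*\Z_p$ splits, and we apply the projection formula. Case (3) for $(X\setminus D,\emptyset)$ is the Lefschetz theorem for quasi-projective varieties \cite[II.1.2]{GM}. For $(X,D)$, the cokernel embeds in the $i$-th Borel--Moore homology of $X\setminus(D\cup X')$. This group vanishes, because that variety is smooth and affine of dimension $>i$.
\end{proof}

\subsection{Log-smooth schemes}\label{log}
A \emph{log-smooth scheme} will mean a quasi-projective fine and saturated log-scheme that is log-smooth over $\so_L$ with its canonical log-structure. \emph{Extending $L$} means normalized base change to a finite extension. Let $\varpi$ be a uniformizer of $L$. For (i) and (ii) below, see \cite{Ka,N1}.

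(i) A log-smooth scheme is log-regular, hence normal. The sections of its log-structure $M$, which we call \emph{monomials}, are the functions invertible on the \emph{interior}, that is, on the locus where $M$ is trivial. We write $\overline M=M/\so^\times$.

An ideal is \emph{monomial} if it is generated by monomials \'etale locally. Examples are the ideal of a union of closed strata and the flat closure of a monomial ideal of the generic fiber. The normalized blow-up of a nonzero monomial fractional ideal is a log-blow-up. It is log-\'etale, and it is a monomorphism of fine and saturated log-schemes.

In a strictly henselian local ring, the closed strata correspond to the primes of $\overline M$, and they are log-regular. At a point of the special fiber, the monomials that divide no power of $\varpi$ generate a prime ideal $\mathfrak q$ with $p\notin\mathfrak q$. It contains the ideal of every horizontal closed stratum through the point.

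(ii) After extending $L$, the special fiber of a log-smooth scheme is reduced. Conversely, a log-regular quasi-projective log-scheme over $\so_L$ with reduced special fiber is log-smooth. Indeed, at a closed point of the special fiber, the class $e$ of $\varpi$ in $P=\overline M$ is primitive in $P^{\gp}$. Kato's structure theorem then gives, \'etale locally, a strict \'etale map to
\begin{equation}\label{chart}
\stt\times\Af^s,\qquad \stt=\Spec\so_L[P]/(e-\varpi).
\end{equation}
Here $\stt$ is a toric $\so_L$-scheme under the split torus $T$ with character group $P^{\gp}/\Z e$. The $T$-stable ideals of a toric $\so_L$-scheme are the monomial ones.

(iii) A projective log-smooth scheme becomes strictly semistable, together with its horizontal boundary, after extending $L$ and a projective log-modification. This follows from the subdivision theorem of \cite{KKMS}; see \cite{Sa,ALT}.

\subsection{Quotients by an automorphism of order $p$}
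Criteria of the following kind are due to Kir\'aly--L\"utkebohmert \cite{KL} and, for log-schemes, to Kato--Thatte \cite{KT}. We include a proof.

Let $R$ be a strictly henselian log-regular local ring of residue characteristic $p$, with monoid of monomials $M\subset R$. Let $\nn$ be the ideal generated by $M\setminus R^\times$. Let $\sigma$ be an automorphism of order $p$ that preserves $M$ and acts trivially on $\overline M$ and on the residue field. Assume that $R^\sigma$ is noetherian and that $R$ is finite over it. Set
$$\ii=(\sigma r-r: r\in R),\qquad \jj=(\sigma m/m-1:m\in M).$$
Since $R$ is additively generated by units, $\ii\subset\jj$.

\begin{lemma}\label{quot}
Suppose that $\jj$ is principal and that $\ii=\jj$ or $\ii\subset\nn\jj$. Then $(R^\sigma,M^\sigma)$ is log-regular.
\end{lemma}
\begin{proof}
The monoid $M^\sigma/(R^\sigma)^\times$ is the intersection of $\overline M$ with a subgroup of $\overline M^{\gp}$ that contains $p\overline M^{\gp}$. So it is fine and saturated of the same rank. Let $\nn'\subset R^\sigma$ be generated by the nonunits of $M^\sigma$. It suffices to show that $R^\sigma/\nn'$ is regular of dimension $\dim R/\nn$.

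Choose $u\in M$ such that $\delta=\sigma u/u-1$ generates $\jj$. If $\ii=\jj$, we can and do take $u$ to be a unit. The units $\sigma u/u$ and $\sigma\delta/\delta$ have norm $1$, so they have residue $1$. Hence $\sigma^ju-u\in\delta uR^\times$ for $0<j<p$.

Every $r\in R$ is uniquely a sum $r_0+\dots+r_{p-1}$ with $r_k\in\operatorname{Frac}(R)^\sigma u^k$. Define the divided differences
$$\Delta_0=r,\qquad \Delta_j=(\sigma\Delta_{j-1}-\Delta_{j-1})/(\sigma^ju-u).$$
If $r_k$ is the last nonzero component of $r$, then $r_k=\Delta_ku^k$. The operator $\sigma-1$ maps each monomial fractional ideal $\mathfrak a$ into $\delta\mathfrak a$. So $r\in\mathfrak a$ implies $\Delta_j\in u^{-j}\mathfrak a$. By descending induction on $k$, all components of $r$ then lie in $\mathfrak a$. In particular, each $m\in M$ has a component $\tilde m$ that is a unit multiple of $m$.

Suppose that $\ii=\jj$. Then $R=\bigoplus_{k<p}R^\sigma u^k$, and each monomial is a unit times an invariant monomial. Thus $\nn=\nn'R$. The regular ring $R/\nn$ is finite free over $R^\sigma/\nn'$, which is therefore regular of the same dimension.

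Suppose that $\ii\subset\nn\jj$. Then $\Delta_1\in u^{-1}\nn$ for all $r\in R$, so $r_k\in\nn$ for $k>0$. Thus $R=R^\sigma+\nn$, and $mR=\tilde mR^\sigma+m\nn$ for all $m\in M$. By Krull's intersection theorem, $\nn=\sum\tilde mR^\sigma$, the sum being over the nonunits of $M$. Taking components of index $0$ gives $\nn\cap R^\sigma=\nn'$. Hence $R^\sigma/\nn'=R/\nn$.
\end{proof}

\section{Killing one cohomology class}\label{kill}
No integral models occur in this section. Set $m=p^n$ and let $\Lambda$ be $\Z_p$ or $\Z/m$.

\begin{proposition}\label{split}
Let $(V,B)$ be a pair and let $x\in H^i(V,B;\Z/m)$ take the value $1$ on some element of $H_i(V,\Z_p)$. There is a morphism of pairs $f:(V',B')\to(V,B)$ such that $f^*x=0$ and
$$f_*H_i(V',B';\Lambda)=x^\perp:=\{z\in H_i(V,B;\Lambda):\langle x,z\rangle=0\}.$$
If $V$ is projective, then $V'$ can be taken projective.
\end{proposition}

We may work over $\C$. The inclusion in $x^\perp$ follows from $f^*x=0$. The proof has three steps.

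\subsection{A finite complex}
Choose a finite CW pair $(\Sigma,S_0)$ with a homotopy equivalence to $(V(\C),B(\C))$. Let $\Sigma^k$ be the union of $S_0$ and the $k$-skeleton. Represent $x$ by a cellular cocycle $c:C_i(\Sigma,S_0)\to\Z/m$.

The group $\ker c$ is generated by the classes of finitely many maps $(D^i,\partial D^i)\to(\Sigma^i,\Sigma^{i-1})$. For $i\geq2$, every chain is such a class, since $\Sigma^{i-1}$ is connected. For $i=1$, choose a loop $\gamma$ with $c(\gamma)=1$, and lift the values of $c$ on the edges to integers. The chains $m\gamma$ and $e-c(e)\gamma$, for all edges $e$, generate $\ker c$, and each of them is represented by a path.

Attach these discs to $\Sigma^{i-1}$. We obtain a connected finite complex $S$ and a map $g:(S,S_0)\to(V(\C),B(\C))$ with $g^*x=0$. The map on cellular chains has image $\ker c$ in degree $i$ and is bijective in degree $i-1$. Hence $g_*H_i(S,S_0;\Lambda)=x^\perp$.

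\subsection{A smooth affine pair}
Let $C(S)$ be the ring of continuous complex functions on $S$. Its localization at the maximal ideal $\mathfrak m_s$ of a point $s$ is the ring of germs at $s$. This ring is strictly henselian, by the implicit function theorem. So there is a pullback map
\begin{equation}\label{gelfand}
H^*_{\eet}(\Spec C(S),\Z/m)\to H^*(S,\Z/m),
\end{equation}
compatible with the usual comparison map for complex varieties.

The map \eqref{gelfand} is an isomorphism. Indeed, let $r:\Spec C(S)\to S$ be the continuous retraction that sends a prime to the unique maximal ideal containing it. The preimages of the neighborhoods of $s$ are cofinal among the Zariski neighborhoods of $\mathfrak m_s$. The stalks of $\mathrm Rr_*\Z/m$ are thus the \'etale cohomology of the rings $C(S)_{\mathfrak m_s}$, and $\mathrm Rr_*\Z/m=\Z/m$. The same holds for $S_0$, and $C(S)\to C(S_0)$ is surjective.

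By Jouanolou's device, there is a torsor $\widetilde V\to V$ under a vector bundle with $\widetilde V$ affine. The map $g$ lifts to $\widetilde V(\C)$ and defines a morphism $\Spec C(S)\to\widetilde V$, under which $\Spec C(S_0)$ lies over $B$. By \eqref{gelfand}, the class $x$ dies on $(\Spec C(S),\Spec C(S_0))$.

\'Etale cohomology commutes with filtered colimits of rings. So $x$ already dies on some $(Z,Z_0)$, where $Z$ is the spectrum of a finitely generated $\so(\widetilde V)$-subalgebra of $C(S)$ and $Z_0$ is the spectrum of its image in $C(S_0)$. The scheme $Z$ is connected, and $g$ factors through $(Z(\C),Z_0(\C))$.

Embed $Z$ as a nowhere dense closed subscheme of $\widetilde V\times\Af^N$. Gabber's theorem \cite{Ga} says that, for a henselian pair, restriction to the closed subscheme is bijective on the cohomology of every torsion sheaf. Apply it to the henselization along $Z$ and to the extension by zero of $\Z/m$ from the complement of $Z_0$. We find a connected affine \'etale neighborhood $V_1$ of $Z$ such that $x$ dies on $(V_1,B_1)$, where $B_1=Z_0$. The map $g$ factors through this pair. This proves Proposition \ref{split}, except for its last assertion.

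\subsection{A projective pair}
Assume that $V$ is projective. Blow up $V_1$ along centers over $B_1$, and apply Jouanolou's device again. Neither operation changes the relative homology. So we may assume that $V_1$ is affine and that $B_1$ is a strict normal crossings divisor, possibly empty.

Start with a projective closure of $V_1$ and blow up at infinity. This gives a smooth projective compactification $j:V_1\to X_1$, with boundary $\partial$, such that
\begin{itemize}
\item $\partial\cup\overline B_1$ has strict normal crossings;
\item $\partial$ is the support of an effective ample divisor $H$;
\item $V_1\to V$ extends to $X_1$.
\end{itemize}
Let $\mathcal G_1$ be the extension by zero of $\Z/m$ from $X_1\setminus\overline B_1$. There is a distinguished triangle
$$\mathcal G_1\to\mathrm Rj_*j^*\mathcal G_1\to\mathcal K_1,\qquad \mathcal K_1:=\tau_{\geq1}\mathrm Rj_*j^*\mathcal G_1 .$$
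For $q\geq1$ we have $\mathcal H^q(\mathcal K_1)=\mathcal G_1\otimes\mathrm R^qj_*\Z/m$. The stalks of this sheaf are generated by products of Kummer classes of local equations of the components $\partial_a$ of $\partial$. The pullback of $x$ to $H^i(X_1,\mathcal G_1)$ dies on $V_1$, so it comes from $H^{i-1}(X_1,\tau_{\leq i-1}\mathcal K_1)$.

We now use a variant of Kawamata's covering trick. Choose a compact connected $\Omega\subset V_1(\C)$ that carries all the homology of $(V_1,B_1)$. Take $k$ so that $kH$ and all the $kH+\partial_a$ are base point free. The global sections of each of these divisors form a subspace of $\so(V_1)$ that contains $1$. Each such subspace therefore has a basis of functions $u$ with $|u-1|<1$ on $\Omega$.

Invert all these functions and adjoin their $m$-th roots. The principal branches of the roots lift $\Omega$ to a connected component $V_2$ of the resulting affine \'etale $V_1$-scheme. Let $B_2$ be the preimage of $B_1$. Then $(V_2,B_2)\to(V_1,B_1)$ is surjective on homology.

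Compactify $V_2$ as above, so that the map to $V_1$ extends to $h:X_2\to X_1$. Given $y\in X_1$, choose basis functions $u,u'$ that generate $\so(kH)$ and $\so(kH+\partial_a)$ at $y$. Then $u/u'$ is a local equation of $\partial_a$ at $y$, and it is an $m$-th power on $V_2$. Hence $h^*\mathcal K_1\to\mathcal K_2$ is zero on cohomology sheaves. A class that comes from $\tau_{\leq q}\mathcal K_1$ therefore pulls back to a class that comes from $\tau_{\leq q-1}\mathcal K_2$.

After $i-1$ such steps, the pullback of $x$ comes from $\tau_{\leq0}\mathcal K_i=0$. So $x$ dies on the projective pair $(X_i,\overline B_i)$. The image of its homology contains that of $(V_i,B_i)$, which is $x^\perp$. This completes the proof of Proposition \ref{split}.\qed

\section{Homology classes and semistable schemes}\label{models}
Our goal here is the following statement.

\begin{proposition}\label{approx}
Let $(V,B)$ be a pair with $B=\emptyset$ or with $V$ projective. Let $h_a:V\to X_a$ be finitely many morphisms to the geometric generic fibers of projective schemes $\sx_a$ over rings $\so_L$. There are a semistable pair $(\sz,\sd)$ of relative dimension $i$ and a morphism of pairs
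$$f:(Z\setminus D,\emptyset)\to(V,\emptyset),\qquad\text{respectively}\qquad f:(Z,D)\to(V,B),$$
with the following properties. It is surjective on $H_i$ with coefficients $\Z_p$ and $\Z/p^n$, and each $h_af$ extends to a morphism $\sz_{\so_{\ovk}}\to\sx_{a,\so_{\ovk}}$. If $V$ is projective and $B=\emptyset$, then $\sd=\emptyset$.
\end{proposition}

\subsection{Equivariant models}
Let a finite group $G$ act faithfully on a log-smooth scheme $\sy$ with geometrically connected generic fiber $Y$. We call the action \emph{toroidal} if the log cotangent bundle of $Y$ is generated by $G$-invariant global sections. This property passes to subgroups and to equivariant log-blow-ups.

For a toroidal action, the stabilizer of a point $y$ of $Y$ acts trivially on $\overline M_y$ and on the cotangent space of the stratum through $y$. Averaging monomials and coordinates gives a toric chart at $y$ on which the stabilizer acts through the torus. Hence each fixed locus $Y^\sigma$ is a union of strata, and $Y/G$ is log-smooth over $L$.

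The next lemma uses de Jong's fibrations by curves \cite{dJ}, in the form applied to polycurves in \cite{Mo,Sa}.

\begin{lemma}\label{tower}
Let $F$ be a finite extension of $k_d=\ovk(u_1,\dots,u_d)$ and let $\Phi\subset F^\times$ be finite. There are a finite Galois extension $F'/k_d$ containing $F$ and a projective log-smooth scheme $\sy$ with geometric function field $F'$, such that $\Gal(F'/k_d)$ acts toroidally on $\sy$ and the elements of $\Phi$ are invertible on the interior.
\end{lemma}
\begin{proof}
We argue by induction on $d$, extending $L$ whenever necessary. The case $d=0$ is trivial. We may assume that $F/k_d$ is Galois. It corresponds to a cover $\Gamma\to\PP^1_{k_{d-1}}$, with coordinate $u=u_d$ on the target.

Choose a monic $f\in k_{d-1}[u]$ with at least two distinct roots, such that over $\{f\neq0\}\subset\Af^1$ the cover is \'etale and the elements of $\Phi$ are invertible. Let $\Delta$ consist of $\infty$ and the roots of all the derivatives $f^{(k)}$, $0\leq k<\deg f$. Mark the points of $\Gamma$ above $\Delta$.

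Fix a prime $\ell\geq3$ different from $p$. Take a finite extension $F_1$ of the field of constants of $\Gamma$ over which the marked points and the $\ell$-torsion of the Jacobian are rational. Spread out the curve, the cover, the disjoint sections, the level structure and the units $\Phi$ over an affine variety $B_1$ with function field $F_1$. Apply the inductive hypothesis to $F_1$ and to a finite set of nonzero generators of $\so(B_1)$. We get a field $F_1'$ and a scheme $\mathcal B$ whose interior maps to $B_1$. Pull the pointed curve back to this interior.

The normalization of $\overline{\mathcal M}_{g,n}[1/\ell]$ in the level $\ell$ cover is a projective scheme \cite[2.24]{dJ}. So the curve extends to a stable pointed curve at all points of codimension one of $\mathcal B$. On a log-regular scheme, a smooth pointed curve over the interior with this property extends to a stable pointed curve everywhere \cite[Th.~A]{Mo}. Let $\sy\to\mathcal B$ be the extension.

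The scheme $\sy$ is projective and log-smooth over $\mathcal B$. Its interior is the complement of the marked sections over the interior of $\mathcal B$. Its geometric function field is $F'=FF_1'$. The action of $\Gal(F'/k_d)$ extends to $\sy$, because $\mathcal B$ is normal and the Isom schemes of stable pointed curves are finite.

It remains to show that the invariant forms $d\log f^{(k)}$ generate the relative log cotangent sheaf on the generic fiber. We check this after pullback along maps $\Spec\ovk[[t]]\to\mathcal B_{\ovk}$ that send the generic point to the interior. Let $\Gamma_0$ be the stable model of $(\PP^1,\Delta)$. After extracting a root of $t$, our curve extends to an admissible cover of $\Gamma_0$, by Abhyankar's lemma (see \cite[\S4]{HM}). The log cotangent sheaf of this cover is the pullback of that of $\Gamma_0$. It is thus ample, so the cover is the stable model. It therefore suffices to treat $\Gamma_0$.

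A node of $\Gamma_0$ corresponds to a disc in $\Af^1$ that contains a root of some $f^{(k)}$. Up to sign, the residue of $d\log f^{(k)}$ at the node is the number of roots in the disc, which is nonzero. The same argument applies at a marked point.

Let $w_0$ be any other point of the closed fiber. Its component corresponds to a closed disc, with coordinate $w$, that contains a root of some $f^{(k)}$. The normalized reduction $g(w)$ of $f^{(k)}$ is nonconstant. Hence $g'$ is the normalized reduction of $f^{(k+1)}$. All roots of $g$ and $g'$ are nodes or marked points, so $g'dw/g$ does not vanish at $w_0$.
\end{proof}

\subsection{Linearization near the horizontal fixed loci}

\begin{lemma}\label{linear}
Let $G$ act toroidally on a projective log-smooth scheme $\sy$. After extending $L$, there is an equivariant log-blow-up $\sy_1\to\sy$, with the same generic fiber, that has the following property. For a closed geometric point $\xi$ of $\sy_1$, let $I_\xi$ be the set of $\sigma\in G$ such that $\xi$ lies in the closure of $Y^\sigma$. Then $I_\xi$ is a normal subgroup of the stabilizer of $\xi$. Moreover, there is an $I_\xi$-equivariant chart \eqref{chart} at $\xi$, in which $I_\xi$ acts trivially on $\Af^s$ and acts on $\stt$ through $T(\so_L)$.
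\end{lemma}
\begin{proof}
We may assume that the special fiber of $\sy$ is reduced and that $L$ contains the $|G|$-th roots of unity. Let $\mathcal I_\sigma$ be the ideal of the reduced closure of $Y^\sigma$ in $\sy$. It is monomial. Put $\epsilon=p|G|$, and let $\sy_1$ be the log-blow-up of $\prod_\sigma(\mathcal I_\sigma+\epsilon\so)$.

Let $R_1$ be the strict henselization of $\sy_1$ at $\xi$, and let $R$ be that of $\sy$ at the image of $\xi$. By \S\ref{log}(i), the set $I=I_\xi$ consists of the elements that fix $\xi$ and act trivially on $R_1/\mathfrak q$. This proves the first assertion.

Choose a chart \eqref{chart} for $R$, with monoid $P=\overline M$ and coordinates $z_1,\dots,z_s$. Let $\sigma\in I$. Let $\mathfrak p$ be a minimal prime of $\mathcal I_\sigma R$, corresponding to a face $Q\subset P$. Then $\sigma$ acts trivially on $R/\mathfrak p$, hence on $Q$. It acts trivially on $P^{\gp}/Q^{\gp}$, since the action is toroidal. Being of finite order, it acts trivially on $P$.

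For $m\in P^{\gp}$, the unit $\sigma m/m$ has norm $1$ under $\langle\sigma\rangle$. Its image in the domain $R/\mathfrak p$ is therefore a root of unity $\chi_m(\sigma)\in\so_L$. This root of unity does not depend on $\mathfrak p$, because all these primes lie in one prime that does not contain $p$. Thus
$$\sigma m/m\equiv\chi_m(\sigma),\qquad \sigma z_j\equiv z_j\pmod{\mathcal I_\sigma R}.$$
Reducing to $R_1/\mathfrak q$ shows that $\chi_m$ is a character of $I$.

The ideal $\mathcal I_\sigma R_1+\epsilon R_1$ is principal. It is not generated by an element of $\mathcal I_\sigma R_1\subset\mathfrak q$, since $\epsilon\notin\mathfrak q$. So $\mathcal I_\sigma R_1\subset\epsilon R_1$. For a basis $e,m_1,\dots,m_r$ of $P^{\gp}$, we get
$$\frac1{|I|}\sum_{\sigma\in I}\chi_{m_j}(\sigma)^{-1}\sigma m_j\in m_j(1+pR_1),\qquad \frac1{|I|}\sum_{\sigma\in I}\sigma z_j\in z_j+pR_1 .$$
The chart for $R$ induces a chart for $R_1$, whose monoid lies between $P$ and $P^{\gp}$. Replace the $m_j$ and the $z_j$ by these averages. The new map is strict and equivariant. It is \'etale at $\xi$, since it agrees with the old one modulo $p$.
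\end{proof}

\subsection{Log-smooth quotients}
We equip a quotient with the log-structure of the functions that are invertible on the image of the interior.

\begin{lemma}\label{frames}
Let a $p$-group $G$ act toroidally on a projective log-smooth scheme $\sy$. By extending $L$ and making equivariant log-blow-ups, one can obtain a scheme $\sy'$ with reduced special fiber and a $G$-equivariant vector bundle $\sv$ on it such that:
\begin{enumerate}
\item $Y'/G$ is smooth and $\sv|_{Y'}$ descends to $Y'/G$;
\item the quotient $\sff/G$ of the frame bundle $\sff$ of $\sv$ is log-smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) \emph{The bundle.} Start with $\sy_1$ from Lemma \ref{linear}. Let $\so[G]$ be the regular representation tensored with the structure sheaf. On $Y$, consider the subsheaf of $\so[G]$ generated by the invariant local sections. Let $\sv_1\subset\so_{\sy_1}[G]$ consist of the sections whose restriction to $Y$ lies in this subsheaf.

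Consider the strict henselization at a closed point $\xi$, with its equivariant chart, and put $I=I_\xi$. All stabilizers on its generic fiber lie in $I$. So we may use $I$-invariant sections there to define $\sv_1$. It follows that
\begin{equation}\label{sum}
\sv_1=\bigoplus_{Ig\in I\backslash G}\sv_1\cap\so[Ig].
\end{equation}
Each summand is the pullback of the subsheaf of $\so_{\stt}[Ig]$ defined by the same recipe. That subsheaf is $T$-stable, where $T$ acts trivially on the basis $Ig$, because $T$ commutes with $I$.

The image of $\bigwedge^{|G|}\sv_1\to\bigwedge^{|G|}\so[G]\simeq\so$ is therefore a $G$-stable monomial ideal. Let $\sy'$ be its log-blow-up. By Cramer's rule, $\sv_1$ generates a locally free subsheaf $\sv\subset\so_{\sy'}[G]$ of rank $|G|$. On $Y'$ it is generated by invariant local sections, so it descends to $Y'/G$. We will modify $\sy'$ further, and we pull back $\sv$ and $\sff$ each time.

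(ii) \emph{Local models.} An element of $G$ that fixes a point of $\sff$ above $\xi$ acts trivially on a fiber of $\sv$. It must then preserve the summands of \eqref{sum}, so it lies in $I$. Consequently, near such a point, $\sff$ and the action of the stabilizer are given \'etale locally by the following \emph{toric model}. It is the frame bundle of an equivariant bundle on $\stt'\times\Af^s$, where $\stt'$ is toric, and it carries commuting actions of $I$ and of
$$\mathcal G=T\times\mathbb G_a^s\times\mathrm{GL}_{|G|}.$$
In particular, all stabilizers on $\sff$ act trivially on $\overline M$.

Suppose that $\sff/H$ is log-smooth for some subgroup $H\subset G$. This persists when we extend $L$. It also persists under the log-blow-up of a $G$-stable monomial ideal of $\sy'$. Indeed, the norm of a monomial under a stabilizer is a unit times a power of that monomial. So the new quotient is, \'etale locally, the log-blow-up of $\sff/H$ along the norms of the generators of the ideal.

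(iii) \emph{Induction.} Choose normal subgroups $1=G_0\subset G_1\subset\dots\subset G$ of $G$ with successive indices $p$. Suppose that $\sff_k=\sff/G_k$ is log-smooth, and let $\sigma$ generate $G_{k+1}/G_k$. Let $\ii$ be the ideal of the fixed scheme of $\sigma$ on $\sff_k$. Let $\jj$ be the ideal of its fixed locus in the category of fine and saturated log-schemes. At a fixed point, $\sigma$ acts trivially on $\overline M$ by (ii), and $\ii$ and $\jj$ are the ideals of Lemma \ref{quot}. Elsewhere they are the unit ideal.

The pullbacks of $\ii$ and $\jj$ to $\sff$ are nonzero and stable under $G\times\mathrm{GL}_{|G|}$. So they come from $G$-stable ideals of $\sy'$. We claim that these ideals are monomial. It suffices to check this at closed points of $\sy'$. There the ideals are computed by the toric model, with $G_k$ and $G_{k+1}$ replaced by their intersections with $I$. In the toric model, the smooth group scheme $\mathcal G$ acts on the log-smooth locus of the quotient and commutes with $\sigma$. So both ideals are $\mathcal G$-stable. Their pullbacks thus come from $T$-stable ideals of $\stt'$, which proves the claim.

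Blow up the ideal of $\sy'$ that corresponds to $\jj$, and extend $L$ to make the special fiber reduced. The new $\jj$ is the pullback of the old one, because logarithmic fixed loci commute with base change and with pullback along equivariant monomorphisms. So $\jj$ becomes invertible on $\sff$. It is then invertible on $\sff_k$: locally one of its generators divides the others on $\sff$, and the ratios are invariant.

By the claim, the pullback of the new $\ii\jj^{-1}$ to $\sff$ is monomial. The strata of $\sff$ map onto those of $\sff_k$. Hence, at each point of $\sff_k$, the ideal $\ii\jj^{-1}$ is either the unit ideal or vanishes on the stratum through that point. Lemma \ref{quot} now shows that $\sff_{k+1}$ is log-regular at the images of the closed fixed points in the special fiber. At the other points of the special fiber, $\sff_k\to\sff_{k+1}$ is \'etale.

The generic fiber of $\sff_{k+1}$ is a frame bundle over $Y'/G_{k+1}$, so it is log-smooth. The special fiber is reduced, since its structure sheaf embeds in that of the special fiber of $\sff$. Hence $\sff_{k+1}$ is log-smooth, by \S\ref{log}(ii). Induction gives (2).

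(iv) \emph{Resolution.} The log-smooth variety $Y'/G$ can be resolved by log-blow-ups \cite[Th.~5.10]{N1}. Pull their ideals back to $Y'$, blow up the flat closures in $\sy'$, and extend $L$ once more. This gives (1), and it preserves (2) by (ii).
\end{proof}

\subsection{Hyperplane sections}
The last step is the slicing argument of Godeaux--Serre, as used in \cite{KV}.

\begin{proof}[Proof of Proposition \ref{approx}]
After compactifying $V$ or blowing up over $B$, we may assume that $(V,B)$ is $(X\setminus D_X,\emptyset)$ or $(X,D_X)$, as in Lemma \ref{onto}. Embed $X$ in a projective space so that $D_X$, but not $X$, lies in a coordinate hyperplane. Choose projective embeddings of the $\sx_a$ as well. Let $\Phi\subset\ovk(X)^\times$ consist of the ratios of the nonzero coordinates of $X$ and of each map $h_a$.

Apply Lemma \ref{tower} to $F=\ovk(X)$, and let $G$ be a Sylow $p$-subgroup of $\Gal(F'/F)$. The coordinates of each of our maps generate a $G$-stable monomial fractional ideal on $\sy$. After blowing up these ideals, we have $G$-invariant morphisms $\sy\to\sx_a$ and $Y\to X$ over $\so_L$ and $L$, for $L$ large. The interior maps to $X\setminus D_X$. Now apply Lemma \ref{frames}.

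Let $\mathcal P\to\sy'$ be the bundle of lines in $\sv^N\oplus\so^N$. Let $\mathcal P^\circ$ be the open set where the $N$ components in $\sv$ span the fiber and some component in $\so$ is nonzero. For $N$ large, its complement has codimension $>i$ in every fiber. It is covered by $G$-stable open sets of the form $\sff\times\Af^r$, with trivial action on $\Af^r$. Hence the projective scheme $\mathcal M=\mathcal P/G$ is log-smooth, with reduced special fiber, outside a closed subset $\mathcal W$ of fiberwise codimension $>i$.

The generic fiber of $\mathcal M$ is the projectivization of a vector bundle on the smooth variety $Y'/G$, and $Y'/G\to X$ has degree prime to $p$. By Lemma \ref{onto}, the map from this generic fiber to $X$ is surjective on $H_i$ of the corresponding pairs.

Cut $\mathcal M$ down to relative dimension $i$ by successive hyperplanes. After an unramified extension of $L$, we can choose each hyperplane to be general in both fibers. Indeed, the lifts of a hyperplane over the residue field are Zariski dense among the hyperplanes over $L$. By Bertini's theorem, each hyperplane is transversal to the strata outside $\mathcal W$. So it preserves log-smoothness there, as the charts \eqref{chart} show. The last section misses $\mathcal W$, and its generic fiber is smooth and geometrically connected.

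By \S\ref{log}(iii), this section has a strictly semistable modification $\sz$ after extending $L$. The preimage of $D_X$ in $Z$ is a union of boundary components. Let $\sd$ be its closure. Lemma \ref{onto} shows that both the hyperplane sections and the modification preserve surjectivity on $H_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
We use induction on the index of the subgroup $W$. For index one, apply Proposition \ref{approx}. Otherwise $W$ lies in the kernel of a surjection $H_i(X,\Z_p)\to\Z/p$, and this surjection comes from a class $x\in H^i(X,\Z/p)$. Proposition \ref{split} gives a projective $X'\to X$ whose homology has image $x^\perp$. The preimage of $W$ in $H_i(X',\Z_p)$ maps onto $W$ and has smaller index.
\end{proof}

\section{Comparison of period morphisms}
We first show that evaluation is, up to a constant, the only natural integral pairing between cohomology and homology. Both uniqueness statements follow from this.

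\subsection{A uniqueness criterion}
Let $(\Lambda',\Lambda)$ be $(\Z_p,\Z_p)$, $(\Z_p,\Z/p^n)$ or $(\Z/p^n,\Z/p^n)$, and let $\Pi$ be a $\Z_p$-module. A \emph{natural pairing} is a family of $\Z_p$-bilinear maps
$$b:H^i_{\eet}(\sx,\Lambda')\times H_i(\sx,\Lambda)\to\Pi,\qquad\sx\in\mathcal C,$$
such that $b(f^*x,z)=b(x,f_*z)$ for all morphisms $f$.

Fix an elliptic curve $E$ with good reduction and a basis $\alpha_0,\alpha_1$ of $H^1(E,\Z_p)$. On $J=E^i$, put $x_a=\alpha_a\times\alpha_0\times\dots\times\alpha_0$ for $a=0,1$. Choose $z_0,z_1\in H_i(J,\Z_p)$ with $\langle x_a,z_{a'}\rangle=\delta_{aa'}$. The classes $x_a$ lift to $H^i(J,D_J;\Z_p)$, where $D_J=0\times E^{i-1}$.

\begin{proposition}\label{rigid}
Let $b$ be a natural pairing. If $\Lambda=\Z_p$, assume that its values on the objects of relative dimension $i$ lie in a submodule $\Pi_0$ with $\bigcap_np^n\Pi_0=0$. Then
$$b(x,z)=\langle x,z\rangle\, b(x_0,z_0)$$
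for all $\sx$, $x$ and $z$.
\end{proposition}
\begin{proof}
If $\Lambda=\Z/p^n$, let $\Pi_0$ be the $p^n$-torsion submodule of $\Pi$. Otherwise, let $n$ be arbitrary. Let $a\in\Z_p$ lift $\langle x,z\rangle$.

If $\mathcal C=\sss_c$ and $D\neq\emptyset$, let $\mathcal J$ be the smooth model of $(J,D_J)$ and set $(V,B)=(X\times J,D\times D_J)$. In all other cases, let $\mathcal J$ be the smooth model of $J$ and set $(V,B)=(U\times J,\emptyset)$. By naturality, $b(x_0,z_0)$ is the same for both choices of $\mathcal J$. On $(V,B)$ consider
$$x'=\mathrm{pr}_1^*x+\mathrm{pr}_2^*(x_1-ax_0),\qquad z'=z\times0+\mathrm{pt}\times z_0 .$$
Modulo $p^n$ we have $\langle x',z'\rangle=0$ and $\langle x',\mathrm{pt}\times z_1\rangle=1$.

Apply Proposition \ref{split} to $x'$ modulo $p^n$, and then apply Proposition \ref{approx}. We obtain an object $\sz\in\mathcal C$ of relative dimension $i$, morphisms $f:\sz\to\sx$ and $g:\sz\to\mathcal J$, and a class $w\in H_i(\sz,\Lambda)$ such that
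$$f_*w=z,\qquad g_*w=z_0,\qquad f^*x+g^*(x_1-ax_0)\in p^nH^i_{\eet}(\sz,\Lambda').$$
Pairing the last class with $w$ gives
$$b(x,z)+b(x_1,z_0)-a\,b(x_0,z_0)\in p^n\Pi_0 .$$
The case $x=0$, $a=0$ shows that $b(x_1,z_0)\in p^n\Pi_0$. Hence $b(x,z)-a\,b(x_0,z_0)\in p^n\Pi_0$. If $\Lambda=\Z/p^n$, this module is zero. If $\Lambda=\Z_p$, we let $n$ vary.
\end{proof}

\subsection{Integral period morphisms}
\begin{proof}[Proof of Theorem \ref{int}]
Let $\beta$ be a natural morphism. Put $\theta=\beta\beta_0^{-1}$ and $\lambda=\langle\theta x_0,z_0\rangle\in A$. If the coefficient ring is $\Z_p$, let $n$ be arbitrary. Apply Proposition \ref{rigid} to the pairing
$$b(x,z)=\langle\theta x,z\rangle\in A/p^n,\qquad z\in H_i(\sx,\Z/p^n).$$
Since $A/p^n$ is flat over $\Z/p^n$, we have
$$\Hom(H_i(\sx,\Z/p^n),A/p^n)=H^i_{\eet}(\sx,\Z/p^n)\otimes A .$$
So $\theta x-x\otimes\lambda$ vanishes in this group. This settles the case of coefficients $\Z/p^n$.

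For coefficients $\Z_p$, flatness of $A$ shows that $\theta x-x\otimes\lambda$ is divisible by every $p^n$ in $H^i_{\eet}(\sx,\Z_p)\otimes A$. This module is a finite direct sum of copies of $A$ and of modules $A/p^k$. It is therefore $p$-adically separated, and $\theta x=x\otimes\lambda$.
\end{proof}

\subsection{Rational period morphisms}
We use three known results.
\begin{enumerate}
\item[(a)] On $H^i_{\crr}(\sx)$, the morphism $\beta^{\mathrm B}$ is induced by the integral crystalline period map, which takes values in $H^i_{\eet}(\sx,\Z_p)\otimes\Acr$ \cite[3.1, 3.4]{Be}.
\item[(b)] Over $\so_{\ovk}$, consider the Fontaine--Messing morphism from the syntomic complex of weight $r$ modulo $p^n$ to the nearby cycles. On the cohomology sheaves of degree $\leq r$, its kernel and cokernel are killed by a power of $p$ that depends only on $p$, $r$ and the dimension. Horizontal divisors are allowed \cite[Th.~3.3.4]{Ts}, \cite[Th.~1.1 and \S1.1.3]{CN}.
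\item[(c)] Up to a fixed power of $p$, the Fontaine--Messing morphism is the morphism induced on syntomic cohomology by the crystalline period map, where $\Z_p(r)=\Z_pt^r\subset\Acr$. This is an identity of morphisms of $h$-sheaves, so it holds for simplicial schemes too \cite[Sec.~4.3]{N4}.
\end{enumerate}

\begin{lemma}\label{const}
There is a nonzero $c\in\Bdr$ such that $cx\in\beta^{\mathrm B}(H^i_{\crr}(\sx))$ for all $\sx\in\mathcal C$ of relative dimension $i$ and all $x\in H^i_{\eet}(\sx,\Z_p)$.
\end{lemma}
\begin{proof}
Take $r=i+1$. By (b), the cone of the Fontaine--Messing morphism has its hypercohomology in degrees $\leq i$ killed by a power of $p$ that depends only on $p$ and $i$. This remains true in the limit over $n$.

Cohomology with compact support is computed by the total complex formed from $\sx$ and the intersections of the components of $\sd$ \cite[Lemma 2.1]{N4}. The number of its columns that contribute in degrees $\leq i$ is bounded in terms of $i$. So the same statement holds with compact support.

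In all cases, the cokernel of the Fontaine--Messing morphism in degree $i$ is thus killed by a fixed power of $p$. By (c), we can take $c=p^Nt^r$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}(1)]
By (a), the periods of $\lambda\beta^{\mathrm B}$ lie in $\lambda\Acr$, so this morphism is bounded.

Conversely, let $\beta$ be bounded, and let $\Pi_1$ be the $\Z_p$-span of its periods. The intersection $\bigcap_np^n\Pi_1$ is a $\Q_p$-vector space, so it is zero. Consider the natural pairing
$$b(x,z)=\langle\beta(\beta^{\mathrm B})^{-1}x,z\rangle\in\Bdr$$
with $\Lambda'=\Lambda=\Z_p$. By Lemma \ref{const}, its values on the objects of relative dimension $i$ lie in $\Pi_0=c^{-1}\Pi_1$. Proposition \ref{rigid} shows that $\beta(\beta^{\mathrm B})^{-1}$ is multiplication by $b(x_0,z_0)$.
\end{proof}

\begin{remark}
The proof uses boundedness only for the classes $\omega$ that come from syntomic cohomology of weight $i+1$. If $\beta$ is defined in all degrees and respects products, then its constant in degree $i$ is the $i$-th power of its constant in degree $1$. In that case one nonzero class on one elliptic curve determines $\beta$.
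\end{remark}

\subsection{Unbounded period morphisms}
\begin{proof}[Proof of Theorem \ref{rat}(2)]
Andr\'e's category of pure motives over $K$ is semisimple and Tannakian \cite[Th.~0.4]{An}. Let $\mathbf G$ be the pro-reductive $\Q_p$-group attached to its $p$-adic realization. The Galois group of $K$ acts through $\mathbf G(\Q_p)$.

Let $E$ be an elliptic curve over $K$ with integral $j$-invariant and without complex multiplication over $\ovk$. Motivated classes are Hodge classes, so the image of $\mathbf G^0$ in $\mathrm{GL}(H^1(E))$ contains the Mumford--Tate group $\mathrm{GL}_2$. Hence exactly one almost simple factor $\mathbf N_E$ of $\mathbf G^0$ acts nontrivially on $H^1(E)$. It is normal in $\mathbf G$, and the isogeny $\mathbf N_E\to\mathrm{SL}_2$ is an isomorphism. The nontrivial central element $\varepsilon_E$ of $\mathbf N_E$ is therefore central in $\mathbf G$.

Thus $\varepsilon_E$ is a natural, multiplicative, Galois equivariant automorphism of the $\Q_p$-cohomology of smooth projective $K$-schemes. It is trivial on Artin motives and on Tate motives. So it also acts naturally on the cohomology of smooth projective $\ovk$-varieties, where it fixes cycle classes and preserves traces. It follows that $\varepsilon_E\beta^{\mathrm B}$ inherits from $\beta^{\mathrm B}$ all the compatibilities listed in the theorem.

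Let $E'$ be an elliptic curve with complex multiplication. The group $\mathbf G^0$ acts on $H^1(E')$ through a torus, so $\varepsilon_E$ is trivial there. On $H^1(E)$ it is $-1$. Hence $\varepsilon_E$ has both eigenvalues $\pm1$ on $H^i(E\times E'^i)$ for every $i\geq1$. This variety has potentially good reduction, so $\varepsilon_E\beta^{\mathrm B}$ is not a multiple of $\beta^{\mathrm B}$ on $\sss$ in degree $i$.

There are uncountably many $\ovk$-isogeny classes of curves $E$ as above. For two different classes, the Mumford--Tate group of the product contains $\mathrm{SL}_2\times\mathrm{SL}_2$. So they give different factors $\mathbf N_E$ and different morphisms $\varepsilon_E\beta^{\mathrm B}$. Only finitely many almost simple factors act nontrivially on the cohomology of a given variety. Hence all but countably many of the $\varepsilon_E$ are trivial on a given countable set of objects.
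\end{proof}

\begin{thebibliography}{KKMS}
\bibitem[ALT]{ALT} K.~Adiprasito, G.~Liu, M.~Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.
\bibitem[An]{An} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).
\bibitem[Be]{Be} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).
\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem[\v CK]{CK} K.~\v Cesnavi\v cius, T.~Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. 155 (2019).
\bibitem[CN]{CN} P.~Colmez, W.~Nizio{\l}, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. 208 (2017).
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
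\bibitem[Fa]{Fa} G.~Faltings, \emph{Almost \'etale extensions}, Ast\'erisque 279 (2002).
\bibitem[FM]{FM} J.-M.~Fontaine, W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987).
\bibitem[Ga]{Ga} O.~Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).
\bibitem[Gi]{Gi} S.~Gilles, \emph{Morphismes de p\'eriodes et cohomologie syntomique}, Algebra Number Theory 17 (2023).
\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[HM]{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem[Ka]{Ka} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[KT]{KT} K.~Kato, V.~Thatte, \emph{Upper ramification groups for arbitrary valuation rings}, Tunis. J. Math. 6 (2024).
\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
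\bibitem[KL]{KL} F.~Kir\'aly, W.~L\"utkebohmert, \emph{Group actions of prime order on local normal rings}, Algebra Number Theory 7 (2013).
\bibitem[KV]{KV} A.~Kresch, A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).
\bibitem[Mo]{Mo} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. 511 (1999).
\bibitem[N1]{N1} W.~Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).
\bibitem[N2]{N2} W.~Nizio{\l}, \emph{Semistable conjecture via $K$-theory}, Duke Math. J. 141 (2008).
\bibitem[N3]{N3} W.~Nizio{\l}, \emph{On uniqueness of $p$-adic period morphisms}, Pure Appl. Math. Q. 5 (2009).
\bibitem[N4]{N4} W.~Nizio{\l}, \emph{On uniqueness of $p$-adic period morphisms, II}, Compos. Math. 156 (2020); arXiv:1804.03873.
\bibitem[Sa]{Sa} T.~Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. 13 (2004).
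\bibitem[Ts]{Ts} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).
\end{thebibliography}
\end{document}
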